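\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ep}{\varepsilon}
\newcommand{\q}{\mathbf{q}}
\newcommand{\az}{\mathfrak{a}_0}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ff}{F_{\mathrm{free}}}
\newcommand{\cHY}{c_{\mathrm{HY}}}

\begin{document}
\title[A short proof of the Huang--Yang formula]{The Huang--Yang formula for the Fermi pressure from one commutator identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Wu and Zhang on the second order expansion of the pressure and the density of a dilute Fermi gas at temperatures $T\lesssim\rho^{\frac23+\frac16+}$. The proof uses no unitary renormalization and no correlated trial state. We keep the interaction among particles outside a slightly enlarged Fermi ball, and switch on the rest with a coupling constant. The derivative of the pressure along this path follows from one identity $\langle[H,A]\rangle=0$ in the Gibbs state, which gives the upper and the lower bound together. The argument covers square integrable potentials, improves the error exponent, and includes the case of zero temperature.
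\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Huang and Yang \cite{HY} predicted in 1957 that a dilute gas of spin-$1/2$ fermions, with density $\rho$ and scattering length $\az$, has ground state energy density
\begin{equation}\label{HY}
e(\rho)=\frac35(3\pi^2)^{\frac23}\rho^{\frac53}+2\pi\az\rho^2
+\frac{12}{35}(11-2\ln2)3^{\frac13}\pi^{\frac23}\az^2\rho^{\frac73}+o(\rho^{\frac73}).
\end{equation}
Its counterpart for bosons is the Lee--Huang--Yang formula, for which we refer to \cite{FS} and the references there.

The first two terms of \eqref{HY} were proved by Lieb, Seiringer and Solovej \cite{LSS}, and Seiringer \cite{Sei} obtained the pressure at positive temperature to the same order. An approach through Bogoliubov theory \cite{FGHP} led to errors of the optimal size $\rho^{7/3}$ \cite{Gia1,Gia2}. The third term was proved by Giacomelli, Hainzl, Nam and Seiringer. Their upper bound \cite{GHNS1} uses a trial state built from two quasi-bosonic transformations, and their lower bound \cite{GHNS2} is a separate argument by completion of squares. A two-dimensional upper bound has since appeared in \cite{HSS}.

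Chen, Wu and Zhang treated the Gross--Pitaevskii regime in \cite{CWZ1}. In \cite{CWZ} they proved the expansion of the pressure in the thermodynamic limit for $T\lesssim\rho^{\frac23+\frac16+}$, along with an expansion of the density conjectured in \cite{Sei}. Their proof conjugates the Hamiltonian by three unitaries, each with its own frequency cut-offs, and follows all error terms through the successive conjugations.

This paper proves their theorem with no conjugation and with one splitting of momentum space. The second order calculation is done once and serves for both bounds.

\subsection{The Model \& the Temperature Range}

We consider fermions with $\q\ge1$ spin states on the torus $\Lambda_L$ of side $L$. On the fermionic Fock space over $L^2(\Lambda_L;\mathbb C^{\q})$, let $\cN$ be the number operator and $\cK$ the kinetic energy, and let $H$ act on $N$ particles as
\[
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}v(x_i-x_j),
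\]
with $v$ periodized. The pressure at inverse temperature $\beta=1/T$ and chemical potential $\mu>0$ is
\[
P(\beta,\mu)=\lim_{L\to\infty}P^L(\beta,\mu),\qquad
P^L(\beta,\mu)=\frac1{\beta L^3}\ln\tr e^{-\beta(H-\mu\cN)};
\]
see \cite{Rob,Rue} for the limit. It is convex in $\mu$, and $\rho_\pm$ denote its right and left derivatives. We write $P_0$ for the pressure when $v=0$, and $\rho_0=\partial_\mu P_0$. With $\bar\rho(\mu)=\q\mu^{3/2}/(6\pi^2)$, the Sommerfeld expansion of the Fermi--Dirac integrals \cite{Din} states that, as $\beta\mu\to\infty$,
\begin{equation}\label{Som}
\partial_\mu^j\rho_0(\beta,\mu)=\partial_\mu^j\bar\rho(\mu)\,\big(1+O((\beta\mu)^{-2})\big),\qquad j=0,1,2.
\end{equation}
We fix $c_0>0$ and $\alpha_1>\frac16$, and let $\rho_0\to0$ subject to
\begin{equation}\label{range}
\beta\mu\ge c_0\rho_0^{-\alpha_1}.
\end{equation}
Then $\rho_0\sim\mu^{3/2}$. Two constants will be used throughout:
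\[
\gamma=8\pi\az\Big(1-\frac1\q\Big),\qquad
\cHY=\frac{12}{35}(11-2\ln2)\,3^{\frac13}\pi^{\frac23}\az^2\,2^{\frac43}\q^{-\frac13}\Big(1-\frac1\q\Big).
\]

\subsection{Main Theorem}

\begin{theorem}[Positive temperature]\label{main}
Let $v\in L^2(\mathbb R^3)$ be non-negative, radial and compactly supported, with scattering length $\az$. Let $\alpha_1>\frac16$ and $d=\min\{\alpha_1-\frac16,\frac19\}$. As $\rho_0\to0$ under \eqref{range},
\begin{align}
P(\beta,\mu)&=P_0(\beta,\mu)-\frac\gamma2\rho_0^2-\cHY\rho_0^{\frac73}
+\frac{\gamma^2}2\rho_0^2\frac{\partial\rho_0}{\partial\mu}+O\big(\rho_0^{\frac73+\frac d4}\big),\label{pressure}\\
\rho_\pm(\beta,\mu)&=\rho_0-\gamma\rho_0\frac{\partial\rho_0}{\partial\mu}+O\big(\rho_0^{\frac43+\frac d8}\big).\label{density}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{CWZ}, where $v$ is smooth and the exponents $d/4$ and $d/8$ are replaced by $d/400$ and $d/800$. We do not discuss whether the condition $\alpha_1>\frac16$ can be relaxed.
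\end{remark}

\begin{remark}
No many-body estimate is taken from the works above. Apart from general facts on Gibbs states and the thermodynamic limit, we quote only \eqref{Som}, the basic properties of the scattering solution, and the value of the classical integral \eqref{HYint}.
\end{remark}

Our estimates are uniform as $T\to0$. They therefore also determine the ground state energy density $e(\rho)$ at total density $\rho$.

\begin{theorem}[Zero temperature]\label{zero}
For $v$ as in Theorem \ref{main} and $\rho\to0$,
\[
e(\rho)=\frac35\Big(\frac{6\pi^2}\q\Big)^{\frac23}\rho^{\frac53}+\frac\gamma2\rho^2+\cHY\rho^{\frac73}+O\big(\rho^{\frac73+\frac1{36}}\big).
\]
\end{theorem}

\subsection{Outline of the Proof \& Sources of the Ideas}

Split the annihilation field as $a=b+u$, where $b$ carries the momenta in a ball slightly larger than the Fermi ball. In the interaction $\frac12\int v(x-y)|a_ya_x|^2$ we replace $a_ya_x$ by
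\[
U+\theta D,\qquad U=u_yu_x,\quad D=b_zb_z,\quad z=\tfrac{x+y}2,\quad 0\le\theta\le1,
\]
with spin indices omitted. At $\theta=0$ only particles outside the ball interact. There are almost none, so the pressure is that of the free gas. At $\theta=1$ we recover the physical pressure up to a negligible error.

The singular term $\int v|U|^2$ is constant along this path, so the derivative of the pressure is \emph{linear} in $U$. A linear term can be evaluated from the stationarity of the Gibbs state, $\langle[H_\theta,A]\rangle=0$. We take for $A$ the operator which lifts a pair out of the ball with its scattering amplitude. The two-body part of the commutator gives the Huang--Yang integral. Each remaining term ends in a factor $u$, and is small because few particles lie outside the ball. To show that they are few we only need a rough lower bound on the free energy, with an error of order $\rho^{7/3}|\ln\rho|$.

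Integration over a coupling constant is a textbook device \cite{FW}. To our knowledge, this choice of path and its combination with stationarity are new. The following ingredients are not.
\begin{itemize}
\item The shift \eqref{shift} of the chemical potential is that of \cite{CWZ}. The passage from \eqref{pressure} to \eqref{density} follows \cite{Sei,CWZ}.
\item Excitations near to and far from the Fermi surface are separated as in \cite{FGHP,Gia2,GHNS2,CWZ}. The enlargement of the ball takes over the role of the cubic renormalization of \cite{CWZ1,CWZ}.
\item The kernel of $A$ approximates the solution of the Bethe--Goldstone equation \cite{BG}. Its regularization, and its factorization by a Laplace integral, come from \cite{GHNS1}.
\item The two squares completed in Section \ref{sec:coer} are a crude form of those in \cite{GHNS2}, which builds on \cite{FS,CHN}. Bounding an odd operator by its anticommutator goes back to Bell \cite{Bell}.
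\end{itemize}

Sections \ref{sec:coef} and \ref{sec:fock} fix the notation and collect elementary bounds. Section \ref{sec:apriori} contains the a-priori estimates. Section \ref{sec:props} states three propositions, from which Section \ref{sec:main} derives the theorems. The two longer propositions are proved in Sections \ref{sec:coer} and \ref{sec:der}.

\section{Scaling and Coefficients}\label{sec:coef}

\subsection{Scaling}

Define $\tilde\mu>0$ and $\ep$ by
\begin{equation}\label{shift}
\mu=\tilde\mu+\gamma\bar\rho(\tilde\mu),\qquad \ep=\tilde\mu^{\frac12}\sim\rho_0^{\frac13}.
\end{equation}
We measure lengths in units of $\ep^{-1}$ and energies in units of $\ep^2$. The pressure is then divided by $\ep^5$, the potential becomes $\ep^{-2}v(x/\ep)$, and the chemical potential becomes $1+g(\q-1)\varrho$, where
\[
g=8\pi\az\ep,\qquad\varrho=(6\pi^2)^{-1}.
\]
Except in Sections \ref{sec:P}--\ref{sec:zero}, the letters $v,L,T$ denote the scaled quantities. Condition \eqref{range} implies
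\begin{equation}\label{T}
T\le C\ep^{\frac12+3d}.
\end{equation}

Constants depend only on the original potential and on $\q,\alpha_1,c_0$. We take $\ep$ small, write $\ell=\ln(1/\ep)$, and then take $L\ge L_0(\ep)$. A few explicit Riemann sums will be replaced by integrals. They depend neither on $T$ nor on any state, and $L_0(\ep)$ is chosen so that each replacement costs at most $\ep^3$. Momentum sums run over $(2\pi/L)\mathbb Z^3$.

\subsection{Scattering Equation}

Let $f=1-\varphi$ solve $-2\Delta f+vf=0$ on $\mathbb R^3$ with $f\to1$ at infinity, and put $w=vf$. Then $f$ is radial, $0\le f\le1$ and $\int w=g$ \cite[Appendix C]{LSSY}. By scaling, $v$ is supported in $|r|\le C\ep$. With $\hat w(k)=\int w(r)e^{-ikr}dr$ we have
\begin{equation}\label{w}
\int v\le C\ep,\qquad\|w\|_2^2\le C\ep^{-1},\qquad|\hat w|\le g,\qquad|\hat w(k)-g|\le C\ep^3k^2.
\end{equation}
Since $-2\Delta\varphi=w$,
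\begin{equation}\label{phi}
\varphi=\int_0^\infty e^{2t\Delta}w\,dt,\qquad\int w\varphi=\frac1{(2\pi)^3}\int\frac{\hat w(k)^2}{2k^2}\,dk.
\end{equation}

\subsection{The Cut-off and the Energy Denominators}

We set
\[
\delta=\ep^{\frac12+2d},\quad\kappa=1+\delta,\quad B=\{|k|\le\kappa\},\quad Q=\{|k|>\kappa\},
\]
and
\[
s_k=\big||k|-1\big|,\qquad\lambda_k=|k^2-\kappa^2|+\ep.
\]
By \eqref{T} we have $\delta/T\ge c\ep^{-d}$, and hence
\begin{equation}\label{thermal}
L^{-3}\sum_{s_k>\delta}e^{-s_k/2T}\le Ce^{-\delta/4T}\le\ep^4.
\end{equation}
The number of lattice points with $\lambda_k\le\lambda$ is zero for $\lambda<\ep$, and at most $C(\lambda+\lambda^{3/2})L^3$ otherwise. Therefore
\begin{equation}\label{nu}
\nu_t^2\coloneqq L^{-3}\sum_ke^{-2t\lambda_k}\le Ce^{-\ep t}\big(t^{-1}+t^{-\frac32}\big).
\end{equation}
With $\bar\nu_t=\min\{1,\nu_t\}$, this gives
\begin{equation}\label{nuint}
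\int_0^\infty\nu_t\bar\nu_t\,dt\le C\ell.
\end{equation}

\subsection{The Huang--Yang Integral}

We quote the following evaluation \cite{AK,GHNS1}. It is the value $F(1)$ in the introduction of \cite{GHNS1}, written for Fermi radius $1$:
\begin{multline}\label{HYint}
\lim_{R\to\infty}\int_{|m|\le R}\iint_{|p'|,|q'|\le1}\Big(\frac1{2m^2}-\frac{\chi_{|p'+m|>1}\,\chi_{|q'-m|>1}}{|p'+m|^2+|q'-m|^2-p'^2-q'^2}\Big)dp'dq'dm\\
=(2\pi)^9I,\qquad I=\frac{11-2\ln2}{1680\pi^6}.
\end{multline}

\begin{lemma}\label{lem:j}
With $p=\frac12(p'+q')+k$ and $q=\frac12(p'+q')-k$, let
\[
j(t)=\frac1{(2\pi)^9}\iint_{B\times B}\int_{\mathbb R^3}\Big(e^{-2tk^2}-\chi_{p,q\in Q}\,e^{-t(p^2+q^2-p'^2-q'^2)}\Big)dk\,dp'dq'.
\]
Then $|j(t)|\le C\min\{t^{-1/2},t^{-3/2}\}$ and $\int_0^\infty j(t)dt=\kappa^7I$.
\end{lemma}

\begin{proof}
We have $p^2+q^2-p'^2-q'^2=2k^2-\frac12|p'-q'|^2$, and $p,q\in Q$ whenever $|k|\ge3$. For $t\le1$ the $k$-integral of the second term is thus $(1+O(t))(\int e^{-2tk^2}dk+O(1))$, so $j(t)=O(t^{-1/2})$. For $t\ge1$ the first term gives $O(t^{-3/2})$. The second gives $O(t^{-2})$, because $\int_Be^{-t(\kappa^2-p'^2)}dp'\le C/t$.

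On $|k|\le3$ each term is integrable in all variables, including $t$. On $|k|\ge3$ the integrand has one sign and its $t$-integral is $O(|k|^{-4})$. So we may integrate in $t$ first, and scale out $\kappa^7$. Substitute $k=m+c$ with $c=\frac12(p'-q')$. We obtain \eqref{HYint} with $|m+c|^{-2}$ in place of $m^{-2}$. This does not change the limit, since polar coordinates around $-c$ give $\int_{|m|\le R}|m+c|^{-2}dm=4\pi R+O(1/R)$.
\end{proof}

\section{Fock Space and Pair Operators}\label{sec:fock}

\subsection{Fields and Norms}

Let $a_{k\sigma}$ annihilate the plane wave with momentum $k$ and spin $\sigma$. For a function $m$ of the momentum, put
\[
a_{x\sigma}[m]=L^{-\frac32}\sum_km(k)e^{ikx}a_{k\sigma},\qquad\text{so that}\qquad\|a_{x\sigma}[m]\|^2=L^{-3}\sum_k|m(k)|^2.
\]
For $t\ge0$ let $b^t=a[\chi_Be^{-t\lambda}]$ and $u^t=a[\chi_Qe^{-t\lambda}]$. We omit the superscript when $t=0$. Then $\|b^t\|\le C\bar\nu_t$ and $\|u^t\|\le\nu_t$, and $b$ is bounded together with its derivatives in $x$. Only $u=u^0$ is unbounded. Identities containing it are meant on $H^1$ functions of a fixed number of particles.

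A pair of points is always written $x=z+\frac r2$, $y=z-\frac r2$. For spins $\sigma,\tau$ we define
\[
U^t_{z,r}=u^t_{y\tau}u^t_{x\sigma},\qquad D^t_z=b^t_{z\tau}b^t_{z\sigma},\qquad\Xi_{z,r}=a_{y\tau}a_{x\sigma}-U_{z,r}-D_z.
\]
Spin indices are shown only when needed. Note that $D^{\tau\sigma}=-D^{\sigma\tau}$, so $D$ vanishes for equal spins, and that $D^t$ commutes with all $u$ and $u^*$. We have $D^t_z=L^{-3/2}\sum_Ke^{iKz}D^t_K$, where
\[
D^t_K=L^{-\frac32}\sum_{p',q'\in B,\ p'+q'=K}e^{-t(\lambda_{p'}+\lambda_{q'})}a_{q'\tau}a_{p'\sigma}
\]
vanishes unless $|K|\le2\kappa\le3$.

Let $\omega$ be the expectation in a translation-invariant density matrix. For families $X_z,X'_z$ of operators we put
\[
\langle X,X'\rangle_\omega=L^{-3}\int_{\Lambda_L}\omega(X_z^*X'_z)\,dz,\qquad\|X\|_\omega^2=\langle X,X\rangle_\omega.
\]
For the translates of one bounded operator, $\|X\|_\omega^2=\omega(X^*X)$. We often use $\|X'X\|_\omega\le\|X'\|\,\|X\|_\omega$. For families which also depend on $r$ and on two spins, we put
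\[
\langle X,X'\rangle_v=\sum_{\sigma,\tau}\int v(r)\langle X_r^{\sigma\tau},X'^{\sigma\tau}_r\rangle_\omega\,dr,\qquad\|X\|_v^2=\langle X,X\rangle_v.
\]
The interaction energy per volume is then $\frac12\|U+D+\Xi\|_v^2$. In expressions like $fD$, the function is evaluated at $r$. From now on a \emph{state} is a translation-invariant $\omega$ which preserves the particle number and has finite kinetic energy, finite entropy $S(\omega)$ and finite $\|U\|_v$.

\subsection{Commutators}

Let $G(x)=L^{-3}\sum_k\hat G(k)e^{ikx}$. For functions $\xi,\xi'$ on $\Lambda_L$ with values in a Hilbert space, Plancherel's theorem gives
\begin{equation}\label{Pl}
\Big|\iint G(x-x')\langle\xi_x,\xi'_{x'}\rangle\,dx\,dx'\Big|\le\sup|\hat G|\;\|\xi\|_{L^2}\|\xi'\|_{L^2}.
\end{equation}
In particular $\|G*X\|_\omega\le\sup|\hat G|\,\|X\|_\omega$. No decay of $G$ is required, so sharp cut-offs do no harm. For a product of kernels,
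\begin{equation}\label{prod}
\sup|\widehat{GG'}|\le\min\Big\{\|G\|_2\|G'\|_2,\ \sup|\hat G|\cdot L^{-3}\sum_k|\hat G'(k)|\Big\}.
\end{equation}

\begin{lemma}\label{lem:DD}
Let $s,t\ge0$ and $\hat\Gamma=\chi_Be^{-(s+t)\lambda}$. For any two pairs of spins, $[D^s_{z'},D^{t*}_z]$ is a sum of at most three terms, each of the form
\[
\pm\Gamma(z'-z)\,b^s_{z'}b^{t*}_z\qquad\text{or}\qquad\pm\Gamma(z'-z)^2.
\]
Moreover $|\hat\Gamma|\le1$, $L^{-3}\sum|\hat\Gamma|\le C$ and $|\widehat{\Gamma^2}|\le C\bar\nu_t^2$.
\end{lemma}

\begin{proof}
Suppose both pairs are $(\sigma,\tau)$ with $\sigma\ne\tau$, and put $X_\sigma=b^s_{z'\sigma}b^{t*}_{z\sigma}$. The commutator is
\[
X_\sigma X_\tau-(\Gamma-X_\sigma)(\Gamma-X_\tau)=\Gamma X_\sigma+\Gamma X_\tau-\Gamma^2.
\]
Reversing a pair changes the sign. Pairs with exactly one spin in common give one term of the first form, and disjoint pairs commute. The last bound follows from \eqref{prod}.
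\end{proof}

Since $D$ commutes with $u$ and $u^*$, we have for all points, spins and superscripts
\begin{equation}\label{anti}
\{D_z^*u_y,\ u_{y'}^*D_{z'}\}=\{u_y,u^*_{y'}\}\,D_z^*D_{z'}+u_{y'}^*[D_{z'},D_z^*]u_y.
\end{equation}

\begin{lemma}\label{lem:cubic}
For $t>0$, $r\in\mathbb R^3$ and a function $G$ on $\Lambda_L$, let $X=\int G(z)u^{t*}_{z+r}D^t_z\,dz$. Then
\[
\|X\|\le C\nu_t\bar\nu_t\min\{\|G\|_1,\|G\|_2\}.
\]
\end{lemma}

\begin{proof}
The bound with $\|G\|_1$ is the triangle inequality. For the other, let $\psi$ be a unit vector. Then $\|X\psi\|^2\le\langle\psi,\{X^*,X\}\psi\rangle$, and we insert \eqref{anti}. The kernel $\{u^t_y,u^{t*}_{y'}\}$ has Fourier coefficients at most $1$. By \eqref{Pl} with $\xi_z=G(z)D^t_z\psi$, the first term is at most $C\bar\nu_t^4\|G\|_2^2$. In the second term we use Lemma \ref{lem:DD}, and then \eqref{Pl} with $\xi_z=\overline{G(z)}\,b_z^{t*}u^t_{z+r}\psi$ or $\xi_z=\overline{G(z)}\,u^t_{z+r}\psi$. Both cases give at most $C\nu_t^2\bar\nu_t^2\|G\|_2^2$.
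\end{proof}

\section{A-Priori Estimates}\label{sec:apriori}

Let $n_{k\sigma}=a_{k\sigma}^*a_{k\sigma}$ for $|k|>1$ and $n_{k\sigma}=a_{k\sigma}a^*_{k\sigma}$ for $|k|\le1$. Excitations far from the Fermi surface are measured by
\[
h(\omega)=L^{-3}\sum_\sigma\sum_{s_k>\delta}s_k\,\omega(n_{k\sigma}).
\]

\subsection{Entropy}

Let $\Ff=-TL^{-3}\ln\tr e^{-(\cK-\cN)/T}$. The next lemma shows that the part
\[
\cK'=\sum_\sigma\sum_{p\in Q}|p|s_p\,a^*_{p\sigma}a_{p\sigma}
\]
of the kinetic energy is not needed to control the entropy.

\begin{lemma}\label{lem:ent}
Every state satisfies
\[
L^{-3}\big(\omega(\cK-\cN-\cK')-TS(\omega)\big)\ge\Ff+\tfrac12h(\omega)-\ep^3.
\]
\end{lemma}

\begin{proof}
There is a constant $E_F$ with $\cK-\cN=E_F+\sum|k^2-1|n_{k\sigma}$, and
\[
L^3\Ff=E_F-T\sum_{k,\sigma}\ln\big(1+e^{-|k^2-1|/T}\big).
\]
Let $e_k=|k^2-1|$ if $s_k\le\delta$, and $e_k=s_k/2$ otherwise. Since $|k^2-1|=|k|s_k+s_k$,
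\[
\omega(\cK-\cN-\cK')\ge E_F+\tfrac12L^3h(\omega)+\sum e_k\,\omega(n_{k\sigma}).
\]
By the Gibbs variational principle, $\sum e_k\omega(n_{k\sigma})-TS(\omega)\ge-T\sum\ln(1+e^{-e_k/T})$. The terms with $s_k\le\delta$ also occur in $\Ff$, and the others are bounded by \eqref{thermal}.
\end{proof}

\subsection{States with Few Excitations}

In this subsection $\omega$ is a state and $M\ge1$ is a number with $h(\omega)\le M\ep^2$. A \emph{lowering operator} is an operator $a_{x\sigma}[m]$ with $m$ supported in $1<|k|\le4$, or $a_{x\sigma}[m]^*$ with $m$ supported in $|k|\le1$, where $|m|\le1$. Any two of these anticommute. In particular
\begin{equation}\label{bsplit}
b=c^++(c^-)^*,\qquad c^+=a[\chi_{1<|k|\le\kappa}],\quad c^-=a[\chi_{|k|\le1}]^*,\quad\|c^+\|\le C\delta^{\frac12}.
\end{equation}

\begin{lemma}\label{lem:few}
We have
\begin{equation}\label{few}
\|u\|_\omega^2\le M\ep^{\frac32-2d},\qquad\|b^*\|_\omega^2\le CM\delta.
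\end{equation}
For lowering operators $c_1,\dots,c_4$, with arbitrary points and spins,
\begin{equation}\label{quartic}
|\omega(c_1^*c_2^*c_3c_4)|+|\omega(c_1^*c_2c_3c_4)|+|\omega(c^+c_2c_3c_4)|\le CM\ep^{1+d}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is $\|u\|_\omega^2\le h/\delta$. Let $\delta\le\eta\le1$. Split $c_i=c_i'+c_i''$ according to whether $s_k\le\eta$ or $s_k>\eta$. Then $\|c_i'\|^2\le C\eta$ and $\|c_i''\|_\omega^2\le h/\eta$. Expand the product $c_1\cdots c_j$, and in each term which contains some $c_i''$, move that factor to the right. This gives
\[
\|c_1\cdots c_j\|_\omega^2\le C\big(\eta^j+M\ep^2/\eta\big),\qquad j\le3.
\]
Take $\eta=\delta$ for $j=1,2$ and $\eta=\ep^{1/2}$ for $j=3$. As $d\le\frac19$,
\[
\|c_1\|_\omega^2\le CM\delta,\qquad\|c_1c_2\|_\omega^2\le CM\ep^{1+d},\qquad\|c_1c_2c_3\|_\omega^2\le CM\ep^{\frac32}.
\]
The remaining claims follow from \eqref{bsplit} and the Cauchy--Schwarz inequality, because $\delta^{1/2}\ep^{3/4}=\ep^{1+d}$.
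\end{proof}

The last line of this proof is where we need $\delta\ll\ep^{1/2}$, and hence $\alpha_1>\frac16$. We now evaluate the first order terms. Put
\[
\cD=\sum_{\sigma,\tau}\|D^{\sigma\tau}\|_\omega^2\le C,\qquad\cW=(\q-1)\varrho\,\cN-\tfrac12\q(\q-1)\varrho^2L^3.
\]

\begin{lemma}\label{lem:first}
We have
\begin{gather}
\big|\tfrac12\cD-L^{-3}\omega(\cW)\big|\le CM\ep^{1+d},\label{DW}\\
\|\Xi\|_v^2\le CM\ep^{\frac52-2d},\qquad|\langle fD,\Xi\rangle_v|\le CM\ep^{2+d}.\label{Xi}
\end{gather}
\end{lemma}

\begin{proof}
For one spin, \eqref{bsplit} gives
\begin{equation}\label{normal}
b_z^*b_y=\{c_z^-,c_y^{-*}\}+\big(c_z^{+*}c_y^+-c_y^{-*}c_z^-+c_z^{+*}c_y^{-*}+c_z^-c_y^+\big).
\end{equation}
For $y=z$ the anticommutator is $\varrho+O(\ep^3)$. If $\sigma\ne\tau$, then $D^*D=(b_\sigma^*b_\sigma)(b_\tau^*b_\tau)$, and we insert \eqref{normal} in both factors. Operators of different spins anticommute. So the product of the two brackets is a sum of monomials of the types in \eqref{quartic} and their adjoints. Thus
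\[
\omega(D^*D)=\varrho\,\omega(b_\sigma^*b_\sigma+b_\tau^*b_\tau)-\varrho^2+O(M\ep^{1+d}).
\]
Sum over $\sigma\ne\tau$, and use $L^{-3}\omega(\cN)=\sum_\sigma(\|b_\sigma\|_\omega^2+\|u_\sigma\|_\omega^2)$ and \eqref{few}. This proves \eqref{DW}.

Next, write
\[
\Xi=b_{y\tau}u_{x\sigma}-b_{x\sigma}u_{y\tau}+(b_{y\tau}b_{x\sigma}-D_z).
\]
By Taylor's formula the last bracket is linear in $r$ up to an operator of norm $O(r^2)$, and it has norm $O(|r|)$. Hence $\|\Xi\|_v^2\le C\ep(\|u\|_\omega^2+\ep^2)$, which is the first bound in \eqref{Xi}. Since $w$ is even, the bracket contributes $O(\ep^3)$ to $\langle fD,\Xi\rangle_v$.

The other two terms contribute only for $\sigma\ne\tau$, and are alike. We have
\[
\omega(D_z^*b_{y\tau}u_{x\sigma})=\omega\big((b^*_{z\sigma}u_{x\sigma})(b^*_{z\tau}b_{y\tau})\big).
\]
By momentum conservation, $u$ may be restricted to $|k|\le3\kappa\le4$, where it is a lowering operator. Insert \eqref{bsplit} in the first factor and \eqref{normal} in the second. The constant in \eqref{normal} does not contribute, as $\omega(b^*u)=0$ by translation invariance. All other terms are covered by \eqref{quartic}. Integration against $w$ gives a further factor $g\le C\ep$.
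\end{proof}

\section{Interpolating Hamiltonian and Main Propositions}\label{sec:props}

Write $|X|^2=X^*X$. For $0\le\theta\le1$ we define
\begin{align*}
H_*&=\cK-\cN-g\cW+\frac12\sum_{\sigma,\tau}\iint v(r)\,|U+D+\Xi|^2\,dz\,dr,\\
H_\theta&=\cK-\cN-\theta^2g\cW+\frac12\sum_{\sigma,\tau}\iint v(r)\,|U+\theta D|^2\,dz\,dr.
\end{align*}
The operator $H_*$ is the scaled $H-\mu\cN$ plus the constant $\frac g2\q(\q-1)\varrho^2L^3$. For $\sharp=*$ or $\sharp=\theta$, let
\[
\cF_\sharp(\omega)=L^{-3}\big(\omega(H_\sharp)-TS(\omega)\big).
\]
This is minimized by the Gibbs state $\omega_\sharp$ of $H_\sharp$. We call the minima $F_*$ and $F(\theta)$.

In each $N$-particle sector these Hamiltonians have form domain $H^1$, and they are bounded below by $\cK-C\cN$. So the weight of the $N$-th sector decays faster than exponentially in $N$, and the $\omega_\sharp$ are states in our sense. The part of $H_\theta$ which depends on $\theta$ consists of $\cW$ and of two-body operators of finite rank. It is bounded by $C_L(1+\cN^2)$. Hence $F$ is continuously differentiable, with $F'(\theta)=L^{-3}\omega_\theta(\partial_\theta H_\theta)$.

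We expect the pair field $\Psi=U+\theta D$ to be close to $\theta fD$ on the support of $v$. Accordingly we write
\begin{equation}\label{R}
\Psi=\theta fD+R,\qquad R=U+\theta\varphi D.
\end{equation}
All errors are expressed through one quantity,
\[
M_\theta(\omega)=1+\ep^{-2}\big(h(\omega)+\|R\|_v^2\big).
\]

\begin{proposition}[End points]\label{prop:ends}
We have $|F(0)-\Ff|\le\ep^3$, and every state satisfies
\[
|\cF_*(\omega)-\cF_1(\omega)|\le CM_1(\omega)\,\ep^{2+d}.
\]
\end{proposition}

\begin{proof}
Since $v\ge0$, we have $F(0)\ge\Ff$. In the Gibbs state of $\cK-\cN$, Wick's rule gives $\|U\|_v^2\le C\ep\|u\|_\omega^4$, and $\|u\|_\omega^2\le\ep^4$ by \eqref{thermal}. So $F(0)\le\Ff+\ep^3$.

For the second claim, let $M=M_1(\omega)$. By \eqref{R} with $\theta=1$,
\[
\cF_*(\omega)-\cF_1(\omega)=\re\langle fD,\Xi\rangle_v+\re\langle R,\Xi\rangle_v+\tfrac12\|\Xi\|_v^2.
\]
By \eqref{Xi}, the three terms are $O(M\ep^{2+d})$, $O(M\ep^{\frac94-d})$ and $O(M\ep^{\frac52-2d})$. This suffices, as $d\le\frac19$.
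\end{proof}

\begin{proposition}[Coercivity]\label{prop:coer}
For every state and every $\theta\in[0,1]$,
\[
\ep^2M_\theta(\omega)\le4\big(\cF_\theta(\omega)-\Ff\big)+C\ep^2\ell.
\]
\end{proposition}

The proof is given in Section \ref{sec:coer}.

\begin{proposition}[Derivative]\label{prop:der}
For every $\theta\in[0,1]$,
\[
\big|F'(\theta)-\theta\,\q(\q-1)g^2I\big|\le CM_\theta(\omega_\theta)\,\ep^{2+d}.
\]
\end{proposition}

The proof is given in Section \ref{sec:der}.

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Integration along the Path}

Let $\bar M=\sup_\theta M_\theta(\omega_\theta)$. This is finite by Proposition \ref{prop:coer} and the continuity of $F$. Propositions \ref{prop:ends} and \ref{prop:der} give
\[
F(\theta)=\Ff+\tfrac12\theta^2\q(\q-1)g^2I+O(\bar M\ep^{2+d}).
\]
Proposition \ref{prop:coer} then gives $\bar M\le C\ell+C\ep^d\bar M$, so $\bar M\le C\ell$.

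Let $M_*=M_1(\omega_*)$. By the variational principle and Proposition \ref{prop:ends},
\begin{gather*}
F_*\le\cF_*(\omega_1)\le F(1)+C\ell\ep^{2+d},\\
F(1)\le\cF_1(\omega_*)\le F_*+CM_*\ep^{2+d}.
\end{gather*}
In particular $\cF_1(\omega_*)\le\Ff+C\ep^2+CM_*\ep^{2+d}$, and Proposition \ref{prop:coer} gives $M_*\le C\ell$ as before. We conclude that
\begin{equation}\label{Fstar}
F_*=\Ff+\tfrac12\q(\q-1)g^2I+O(\ell\ep^{2+d}),
\end{equation}
uniformly in $L\ge L_0(\ep)$ and in $T$ satisfying \eqref{T}.

\subsection{Proof of \eqref{pressure}}\label{sec:P}

We return to the original units, and put $\tilde\rho=\bar\rho(\tilde\mu)=\q\varrho\ep^3$. Then
\[
\tfrac12\q(\q-1)g\varrho^2\ep^5=\tfrac\gamma2\tilde\rho^2,\qquad
\tfrac12\q(\q-1)g^2I\ep^5=\frac{2(11-2\ln2)}{105\pi^4}\q(\q-1)\az^2\ep^7=\cHY\tilde\rho^{\frac73}.
\]
Multiply \eqref{Fstar} by $-\ep^5$ and let $L\to\infty$. Since $\ell\ep^d\le C\ep^{3d/4}$,
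\begin{equation}\label{Ptilde}
P(\beta,\mu)=P_0(\beta,\tilde\mu)+\tfrac\gamma2\tilde\rho^2-\cHY\tilde\rho^{\frac73}+O\big(\ep^{7+\frac{3d}4}\big).
\end{equation}
We have $\mu-\tilde\mu=\gamma\tilde\rho=O(\ep^3)$ and $(\beta\mu)^{-2}=O(\ep)$. So \eqref{Som} and Taylor's formula give
\[
\tilde\rho=\rho_0+O(\ep^4),\qquad
P_0(\beta,\tilde\mu)=P_0(\beta,\mu)-\gamma\tilde\rho\rho_0+\tfrac12\gamma^2\tilde\rho^2\partial_\mu\rho_0+O(\ep^8),
\]
where $\rho_0=\rho_0(\beta,\mu)$. Now
\[
\tfrac\gamma2\tilde\rho^2-\gamma\tilde\rho\rho_0=-\tfrac\gamma2\rho_0^2+\tfrac\gamma2(\tilde\rho-\rho_0)^2=-\tfrac\gamma2\rho_0^2+O(\ep^8).
\]
In the two terms of order $\ep^7$, replacing $\tilde\rho$ by $\rho_0$ also costs $O(\ep^8)$. This proves \eqref{pressure}. \qed

\subsection{Proof of \eqref{density}}

Let $\zeta=\ep^{3+3d/8}$. By convexity,
\[
\frac{P(\beta,\mu)-P(\beta,\mu-\zeta)}\zeta\le\rho_-\le\rho_+\le\frac{P(\beta,\mu+\zeta)-P(\beta,\mu)}\zeta.
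\]
Condition \eqref{range} holds at $\mu\pm\zeta$ with a smaller $c_0$, so \eqref{pressure} applies there. By \eqref{Som}, the function $P_0-\frac\gamma2\rho_0^2$ has second derivative $O(\ep)$ on $[\mu-\zeta,\mu+\zeta]$. The other two explicit terms of \eqref{pressure} have first derivative $O(\ep^5)$. Both difference quotients therefore equal
\[
\rho_0-\gamma\rho_0\partial_\mu\rho_0+O\big(\ep\zeta+\ep^5+\ep^{7+\frac{3d}4}\zeta^{-1}\big).
\]
The error is $O(\ep^{4+3d/8})$, as claimed. \qed

\subsection{Proof of Theorem \ref{zero}}\label{sec:zero}

Take $d=\frac19$, and let $T\to0$ in \eqref{Fstar} before $L\to\infty$. This gives \eqref{Ptilde} for $P(\infty,\mu)=-\lim L^{-3}\inf\operatorname{spec}(H-\mu\cN)$. By the equivalence of ensembles \cite{Rob,Rue}, $e(\rho)=\sup_\mu(\mu\rho-P(\infty,\mu))$.

Let $e_0(\rho)=\frac35(6\pi^2/\q)^{2/3}\rho^{5/3}$, so that $\tilde\mu=e_0'(\tilde\rho)$ and $P_0(\infty,\tilde\mu)=\tilde\mu\tilde\rho-e_0(\tilde\rho)$. For $\rho/2\le\tilde\rho\le2\rho$, up to $O(\rho^{\frac73+\frac1{36}})$, the quantity $\mu\rho-P(\infty,\mu)$ equals
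\[
e_0(\tilde\rho)+e_0'(\tilde\rho)(\rho-\tilde\rho)+\tfrac\gamma2\rho^2-\tfrac\gamma2(\rho-\tilde\rho)^2+\cHY\tilde\rho^{\frac73}.
\]
At $\tilde\rho=\rho$ this is the asserted value. Elsewhere it exceeds that value by at most
\[
C\rho^{\frac43}|\rho-\tilde\rho|-c\rho^{-\frac13}(\rho-\tilde\rho)^2.
\]
This is at most $C\rho^3$ throughout the interval, and at most $-c\rho^{5/3}$ at its ends. Since $\mu\rho-P(\infty,\mu)$ is concave in $\mu$, its supremum is attained inside the interval, and the theorem follows. \qed

\section{Coercivity}\label{sec:coer}

In this section we prove Proposition \ref{prop:coer}. Fix a state $\omega$ and let $M=M_\theta(\omega)$. In sums over $p$ and $q$ we write $k=\frac12(p-q)$. We first bound the term which creates pairs outside $B$.

\begin{lemma}\label{lem:square}
We have
\[
L^{-3}\omega(\cK')+\theta\re\langle U,fD\rangle_v\ge-\frac{\theta^2}2\,\cD\int w\varphi-C\ep^2\ell-CM\ep^{2+d}.
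\]
\end{lemma}

\begin{proof}
We have $\langle U,fD\rangle_v=L^{-3}\sum_\sigma\sum_{p\in Q}\omega(a^*_{p\sigma}J_{p\sigma})$, where
\begin{align*}
J_{p\sigma}&=L^{-\frac32}\sum_\tau\sum_{q\in Q}\hat w(k)\,a^*_{q\tau}D^{\sigma\tau}_{p+q}\\
&=L^{-\frac32}\sum_\tau\iint e^{-ipx}w(r)\,u^*_{x-r,\tau}D^{\sigma\tau}_{x-r/2}\,dx\,dr.
\end{align*}
Let $\hat G(p)=\chi_Q(p)/(|p|s_p)$, so that $0\le\hat G\le\delta^{-1}$. Complete the square in each $a_{p\sigma}$, and use $J^*J\le\{J^*,J\}$. The left side of the lemma is then at least
\begin{equation}\label{JJ}
-\frac{\theta^2}4L^{-3}\sum_{p,\sigma}\hat G(p)\,\omega\big(\{J^*_{p\sigma},J_{p\sigma}\}\big)=-\frac{\theta^2}4(\Sigma_1+\Sigma_2),
\end{equation}
where $\Sigma_1$ and $\Sigma_2$ come from the two terms of \eqref{anti}.

The first formula for $J$ gives
\[
\Sigma_1=L^{-3}\sum_{K,\sigma,\tau}\Theta(K)\,\omega(D_K^*D_K),\qquad
\Theta(K)=L^{-3}\sum_{p,q\in Q,\ p+q=K}\frac{\hat w(k)^2}{|p|s_p}.
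\]
We replace the last sum by an integral. This is uniform in $|K|\le3$, because Parseval's identity for $w$ controls the tail. The region $|k|\le5$ contributes at most $Cg^2\ln(1/\delta)$. For $|k|\ge5$ we have $(|p|s_p)^{-1}\le k^{-2}+C|k|^{-3}$. Splitting at $|k|=1/\ep$ and using \eqref{w},
\[
\int_{|k|\ge5}\hat w(k)^2|k|^{-3}dk\le Cg^2\ell+C\ep^3\|w\|_2^2\le C\ep^2\ell.
\]
By \eqref{phi} we get $\Theta(K)\le2\int w\varphi+C\ep^2\ell$. Hence $\Sigma_1\le2\cD\int w\varphi+C\ep^2\ell$.

The second formula for $J$ shows that $\Sigma_2$ is a sum over spins of the integrals, against $w(r)w(r')\,dr\,dr'$, of
\[
L^{-3}\iint G(x-x')\,\omega\big(u^*_{x'-r'}[D_{x'-r'/2},D^*_{x-r/2}]u_{x-r}\big)\,dx\,dx'.
\]
Insert Lemma \ref{lem:DD}. Each resulting term has the form \eqref{Pl}, with the families $b^*u$ or $u$ on both sides. Its kernel is $G$ times one or two translates of $\Gamma$, and has Fourier coefficients $O(\delta^{-1})$ by \eqref{prod}. So \eqref{few} gives
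\[
|\Sigma_2|\le Cg^2\delta^{-1}\|u\|_\omega^2\le CM\ep^{3-4d}\le CM\ep^{2+d}.
\]
Inserting both bounds in \eqref{JJ} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coer}]
Expanding $\|R\|_v^2=\|\Psi-\theta fD\|_v^2$ gives
\[
\tfrac12\|\Psi\|_v^2=\tfrac12\|R\|_v^2+\theta\re\langle U,fD\rangle_v+\theta^2\Big(g-\frac12\int wf\Big)\cD.
\]
We add Lemmas \ref{lem:ent} and \ref{lem:square}, and use $\int wf+\int w\varphi=g$. The result is
\[
\cF_\theta(\omega)-\Ff\ge\tfrac12\big(h(\omega)+\|R\|_v^2\big)+\theta^2g\big(\tfrac12\cD-L^{-3}\omega(\cW)\big)-C\ep^2\ell-CM\ep^{2+d}.
\]
The first term on the right is $\frac12\ep^2(M-1)$, and the second is $O(M\ep^{2+d})$ by \eqref{DW}. For small $\ep$ the right side is thus at least $\frac14\ep^2M-C\ep^2\ell$.
\end{proof}

\section{The Derivative along the Path}\label{sec:der}

In this section we prove Proposition \ref{prop:der}. Here $\omega=\omega_\theta$ and $M=M_\theta(\omega_\theta)$, and again $k=\frac12(p-q)$. We define
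\begin{equation}\label{A}
\begin{aligned}
A&=\frac1{L^3}\sum_{\sigma\ne\tau}\ \sum_{\substack{p,q\in Q,\ p',q'\in B\\p+q=p'+q'}}
\frac{\hat w(k)}{\lambda_p+\lambda_q+\lambda_{p'}+\lambda_{q'}}\,a^*_{p\sigma}a^*_{q\tau}a_{q'\tau}a_{p'\sigma}\\
&=\sum_{\sigma,\tau}\int_0^\infty\!\!\iint w(r)\,U^{t*}_{z,r}D^t_z\,dz\,dr\,dt.
\end{aligned}
\end{equation}
Lemma \ref{lem:id} gives an exact formula for $F'(\theta)$. Its terms are estimated in Lemmas \ref{lem:E} and \ref{lem:Z}.

\subsection{The Commutator Identity}

The Leibniz rule gives
\[
[U,A]=\{u_y,[u_x,A]\}+[u_y,A]u_x-[u_x,A]u_y.
\]
The first term consists of two full contractions. They are equal, because $w$ is even and $D^{\tau\sigma}=-D^{\sigma\tau}$. So this term is $2Y$, where $Y=\int_0^\infty Y^tdt$ and
\begin{equation}\label{Y}
\begin{gathered}
Y^t_{z,r}=L^{-\frac32}\sum_Ke^{iKz}m_t(K,r)D_K^t,\\
m_t(K,r)=L^{-3}\sum_{p,q\in Q,\ p+q=K}\hat w(k)e^{ikr}e^{-t(\lambda_p+\lambda_q)}.
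\end{gathered}
\end{equation}
We put
\[
Z=\varphi D-Y,\qquad E=\tfrac12\big([u_y,A]u_x-[u_x,A]u_y-\theta[D,A^*]\big).
\]

\begin{lemma}\label{lem:id}
We have
\begin{equation}\label{id}
F'(\theta)=2\theta g\big(\tfrac12\cD-L^{-3}\omega(\cW)\big)+\re\langle\Psi,Z-E\rangle_v+4\ep L^{-3}\re\omega(A).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $H_\theta$ and using $1=f+\varphi$,
\begin{equation}\label{HF}
\begin{aligned}
F'(\theta)&=\re\langle\Psi,D\rangle_v-2\theta gL^{-3}\omega(\cW)\\
&=\re\langle U,fD\rangle_v+\re\langle\Psi,\varphi D\rangle_v+2\theta g\big(\tfrac12\cD-L^{-3}\omega(\cW)\big).
\end{aligned}
\end{equation}
The operator $A$ is the second quantization of a two-body operator of finite rank. As $w\in L^2$, the ranges of this operator and of its adjoint lie in $H^2$. So $A$ and $A^*$ are bounded on the form domain in each sector, with norms polynomial in $N$. The form $[H_\theta,A]$ therefore has zero expectation in every eigenvector of $H_\theta$, and
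\begin{equation}\label{stat}
\omega([H_\theta,A])=0.
\end{equation}

We compute this commutator. First, $A$ commutes with $\cN$ and $\cW$. The denominator in \eqref{A} equals $p^2+q^2-p'^2-q'^2+4\ep$, so
\[
L^{-3}\omega([\cK,A])=\langle U,fD\rangle_v-4\ep L^{-3}\omega(A).
\]
Next, $[\Psi^*\Psi,A]=\Psi^*[\Psi,A]-[\Psi,A^*]^*\Psi$, while $[D,A]=0$ and $[U,A^*]=0$. The interaction thus contributes
\[
\tfrac12\re\big\langle\Psi,[U,A]-\theta[D,A^*]\big\rangle_v=\re\langle\Psi,Y+E\rangle_v
\]
to the real part of $L^{-3}\omega([H_\theta,A])$. Hence \eqref{stat} gives
\[
\re\langle U,fD\rangle_v=-\re\langle\Psi,Y+E\rangle_v+4\ep L^{-3}\re\omega(A),
\]
which we insert in \eqref{HF}.
\end{proof}

\subsection{The Error Terms}

\begin{lemma}\label{lem:E}
Uniformly in $r$ and in the spins,
\[
\|E\|_\omega+L^{-3}|\omega(A)|\le C\ep\ell\,\|u\|_\omega.
\]
\end{lemma}

\begin{proof}
We use the second line of \eqref{A}. Since $\int w=g$ and \eqref{nuint} holds, it is enough to obtain the bound $C\nu_t\bar\nu_t\|u\|_\omega$ for each fixed $t$ and each fixed relative position in that integral. For $\omega(A)$ this follows from
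\[
\|U^t\|_\omega\le\nu_t\|u\|_\omega,\qquad\|D^t\|\le C\bar\nu_t.
\]

For $[D_z,A^*]$ we must bound $\int[D_z,D^{t*}_{z'}]U^t_{z',r'}\,dz'$. By Lemma \ref{lem:DD}, this is a sum of terms $\pm b_z\,(\Gamma*(b^{t*}U^t))_z$ and $\pm(\Gamma^2*U^t)_z$. By \eqref{Pl}, each has $\omega$-norm at most $C\bar\nu_t\|U^t\|_\omega$.

For the first two terms of $E$ it suffices to show that $\|[u_x,A]\|\le C\ep\ell$. With $\hat G_t=\chi_Qe^{-t\lambda}$,
\[
[u_{x\sigma},A]=2\sum_\tau\int_0^\infty\!\!\iint w(r')\,G_t\big(x-z'-\tfrac{r'}2\big)\,u^{t*}_{z'-r'/2,\tau}D^{t,\sigma\tau}_{z'}\,dz'dr'dt.
\]
For $t\ge1$ we have $\|G_t\|_2\le\nu_t\le C$. For $t\le1$ we write
\[
\hat G_t(p)=e^{t(\kappa^2-\ep)}\big(e^{-tp^2}-\chi_B(p)e^{-tp^2}\big).
\]
The first part gives a bounded multiple of the periodic heat kernel, whose $L^1$ norm is $1$. The second part gives a function of bounded $L^2$ norm. In all cases Lemma \ref{lem:cubic} bounds the norm of the $z'$-integral by $C\nu_t\bar\nu_t$.
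\end{proof}

\subsection{The Huang--Yang Term}

\begin{lemma}\label{lem:Z}
We have
\[
\|Z\|_v\le C\ep^{\frac32},\qquad\langle fD,Z\rangle_v=\q(\q-1)g^2I+O(M\ep^{\frac94}).
\]
\end{lemma}

\begin{proof}
Let $m^0_t=e^{2t\Delta}w$ on $\mathbb R^3$. By \eqref{phi}, $Z=\int_0^\infty Z^tdt$ with $Z^t=m_t^0D-Y^t$. We have
\begin{equation}\label{m}
0\le m_t^0\le C\ep t^{-\frac32},\qquad|m_t|\le g\nu_t^2\le C\ep\big(t^{-1}+t^{-\frac32}\big).
\end{equation}

\emph{Step 1.} We claim that, for $r$ in the support of $v$,
\begin{equation}\label{Zt}
\|Z^t\|_\omega\le C\ep\min\{t^{-\frac12},t^{-\frac32}\}.
\end{equation}
For $t\ge1$ this follows from \eqref{Pl}, \eqref{m} and $\|D^t\|\le C/t$.

Let $t\le1$ and $|K|\le3$. In \eqref{Y} we have $\lambda_p+\lambda_q=2k^2+\frac12K^2-2\kappa^2+2\ep$. So $m_t$ is $1+O(t)$ times the sum $L^{-3}\sum\hat w(k)e^{ikr}e^{-2tk^2}$. Dropping the restriction $p,q\in Q$ changes this sum by $O(\ep)$. By Poisson summation, the unrestricted sum is
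\[
\sum_{n\in L\mathbb Z^3}e^{iKn/2}m_t^0(r+n)=m_t^0(r)+O(\ep).
\]
Hence $m_t=m_t^0+O(\ep t^{-1/2})$. Also $\|D-D^t\|\le Ct$, because $\lambda$ is bounded on $B$. By \eqref{Pl},
\[
\|Z^t\|_\omega\le\sup_{|K|\le3}|m_t^0-m_t|\,\|D\|+\sup_K|m_t|\,\|D-D^t\|\le C\ep t^{-\frac12}.
\]
This proves \eqref{Zt}, and with it the bound on $\|Z\|_v$.

\emph{Step 2.} We compare $\omega$ with the state in which $B$ is filled. For $t\ge0$ let
\[
N_t(K)=L^{-3}\sum_{p',q'\in B,\ p'+q'=K}e^{-t(\lambda_{p'}+\lambda_{q'})}.
\]
For $\sigma\ne\tau$ the anticommutation relations give, with the same range of summation,
\[
D_K^*D_K^t-N_t(K)=D_K^tD_K^*-L^{-3}\sum e^{-t(\lambda_{p'}+\lambda_{q'})}\big(a_{p'\sigma}a^*_{p'\sigma}+a_{q'\tau}a^*_{q'\tau}\big).
\]
By the Cauchy--Schwarz inequality and \eqref{few},
\begin{equation}\label{sea}
L^{-3}\sum_K\big|\omega(D_K^*D_K^t)-N_t(K)\big|\le\|D^{t*}\|_\omega\|D^*\|_\omega+C\|b^*\|_\omega^2\le CM\delta.
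\end{equation}

\emph{Step 3.} Integrating \eqref{Y} against $w$, we find
\[
\langle fD,Z^t\rangle_v=\sum_{\sigma\ne\tau}L^{-3}\sum_K\Big(S^0_t\,\omega(D_K^*D_K)-S_t(K)\,\omega(D_K^*D_K^t)\Big),
\]
where
\[
S_t^0=\frac1{(2\pi)^3}\int\hat w(k)^2e^{-2tk^2}dk,\qquad
S_t(K)=L^{-3}\sum_{p,q\in Q,\ p+q=K}\hat w(k)^2e^{-t(\lambda_p+\lambda_q)}.
\]
By \eqref{m}, both are bounded by $C\Phi(t)$, where $\Phi(t)=\ep^2(t^{-1}+t^{-3/2})$. For $\ep^{1/2}\le t\le\ep^{-1/2}$ we make four replacements.
\begin{enumerate}
\item The expectations become $N_0(K)$ and $N_t(K)$. By \eqref{sea} this costs $CM\delta\,\Phi(t)$.
\item The momentum sums become integrals. This is uniform on the compact range of $t$, and costs $\ep^3$.
\item The factor $e^{-4\ep t}$, which comes from the four $\lambda$'s, becomes $1$. This costs $C\ep t\,\Phi(t)$.
\item The factor $\hat w(k)^2$ becomes $g^2$. We have $|\hat w^2-g^2|\le C\ep^4k^2$ by \eqref{w}, and $k^2\le C+\lambda_p+\lambda_q$. So this costs $C\ep^2(1+t^{-1})\Phi(t)$.
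\end{enumerate}
Each error is at most $CM\ep^{1/2}\Phi(t)$. What remains is exactly $\q(\q-1)g^2j(t)$, with $j$ from Lemma \ref{lem:j}. Therefore
\[
\int_{\ep^{1/2}}^{\ep^{-1/2}}\big|\langle fD,Z^t\rangle_v-\q(\q-1)g^2j(t)\big|\,dt\le CM\ep^{\frac94}.
\]
By \eqref{Zt} and Lemma \ref{lem:j}, the same integrand is at most $C\ep^2\min\{t^{-1/2},t^{-3/2}\}$ for all $t$. So the other values of $t$ contribute $O(\ep^{9/4})$. Finally $\int_0^\infty j=\kappa^7I=I+O(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:der}]
We estimate the terms of \eqref{id}. The first is $O(M\ep^{2+d})$ by \eqref{DW}. By \eqref{R}, the bound $\|R\|_v\le M^{1/2}\ep$ and Lemma \ref{lem:Z},
\[
\langle\Psi,Z\rangle_v=\theta\langle fD,Z\rangle_v+\langle R,Z\rangle_v=\theta\,\q(\q-1)g^2I+O(M\ep^{\frac94}).
\]
From \eqref{R} we also have $\|\Psi\|_v\le C(M\ep)^{1/2}$. So Lemma \ref{lem:E} and \eqref{few} give
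\[
|\langle\Psi,E\rangle_v|+4\ep L^{-3}|\omega(A)|\le CM^{\frac12}\ep^2\ell\,\|u\|_\omega\le CM\ell\,\ep^{\frac{11}4-d}.
\]
Since $d\le\frac19$, all errors are $O(M\ep^{2+d})$.
\end{proof}

\end{document}
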